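\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[The stochastic Allen--Cahn equation beyond mild noise]
{Transition layers for the stochastic Allen--Cahn equation: the optimal range of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Allen--Cahn equation with interface width $\ep$, forced by a spatially uniform approximation of white noise with correlation time $\delta$. Its sharp interface limit has been established for $\delta\gg\ep^{2/3}$. We show that layers of thickness $\mathcal O(\ep)$ emerge from general initial data and persist for $\delta\gg\ep^2$ if the noise is bounded, and for $\delta$ above a multiple of $\ep^2|\ln\ep|$ if it is Gaussian. We also identify their profile. For $\delta\lesssim\ep$ the noise may create a drift, which a constant counterterm removes; the limit is then mean curvature flow forced by white noise. In convex domains the convergence holds for all times, and no assumption on fattening is needed. For cubic-like nonlinearities these ranges are optimal, since below them the solution becomes spatially constant at once. For $f(u)=u-u^3$ and Brownian motion mollified by a kernel $\rho$, the transition takes place at $\delta=27\|\rho\|_{L^2}^2\,\ep^2|\ln\ep|$.
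\end{abstract}

\maketitle

\section{Introduction}

This paper is about the limit $\ep\to0$ of the problem
\begin{equation}\label{AC}
\begin{split}
&\partial_tu=\Delta u+\ep^{-2}f(u)+\ep^{-1}\xi^\ep(t),\quad t>0,\ x\in\Omega,\\
&\partial_\nu u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0 .
\end{split}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain, $f$ is a balanced bistable nonlinearity, and $\xi^\ep$ approximates white noise with correlation time $\delta=\delta_\ep$.

Alfaro, Antonopoulou, Karali and Matano \cite{AAKM}, building on Funaki \cite{Fun} and Weber \cite{Web}, treated $\delta=\ep^\gamma$ with $\gamma<2/3$. They proved that the solution $u^\ep$ forms layers of thickness $\mathcal O(\ep)$ in a time of order $\ep^2|\ln\ep|$. For a short time these layers then approximate a hypersurface with inward normal velocity
\begin{equation}\label{mmc}
V=(n-1)\kappa+c_0\alpha_0\dot W_t,
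\end{equation}
where $\kappa$ is the mean curvature and $W$ is a Brownian motion. We ask how small $\delta$ can be, and improve their theorem in four respects.

First, the $\mathcal O(\ep)$ estimate holds for \emph{every} continuous forcing such that $\ep\xi^\ep$ stays in a compact part of the bistable range of $f$. No bound on $\dot\xi^\ep$ is required.

Secondly, we compute the limit law down to $\delta\gg\ep^2$ for bounded noise, and down to a multiple of $\ep^2|\ln\ep|$ for Gaussian noise. In general a drift of size $\ep/\delta$ has to be added to \eqref{mmc}. It is absent for odd $f$ and symmetric noise, and it can always be cancelled by adding a constant to $\xi^\ep$.

Thirdly, in convex domains the convergence continues through singularities and contact with $\partial\Omega$. We prove that at any given time the limit interface almost surely has measure zero, so that $u^\ep(\cdot,t)$ converges in $L^2(\Omega)$ for every $t>0$.

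Finally, for cubic-like $f$ we prove that no interface exists below these ranges. In the Gaussian case the two thresholds match, including the constant.

\subsection{Assumptions}\label{ss:ass}

The function $f\in C^2(\R)$ has exactly three zeros $a_-<a<a_+$, and
\[
f'(a_\pm)<0<f'(a),\qquad \int_{a_-}^{a_+}f=0 .
\]
We take $u_0\in C^{2+\alpha_1}(\overline\Omega)$ and fix $0<\alpha<\alpha_1<1$. We assume that $u_0>a$ on $\partial\Omega$, and that $\nabla u_0\ne0$ on the nonempty set $\Gamma_0:=\{u_0=a\}$. Put $\Omega_0:=\{u_0<a\}$.

We call $b_0>0$ \emph{admissible} if there is $R>\|u_0\|_\infty$ such that, for all $|s|\le b_0$, the function $f+s$ has exactly three zeros in $[-R,R]$, all simple, and $f(R)+s<0<f(-R)+s$. All small $b_0$ are admissible; we fix one admissible value. We say that $f$ is \emph{cubic-like} if $f'$ has exactly two zeros and $\limsup_{|u|\to\infty}f'(u)<0$. In that case any
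\[
b_0<b_*:=\min\Big(\max_{[a,a_+]}f,\ -\min_{[a_-,a]}f\Big)
\]
is admissible.

Let $m(z;s)$ and $c(s)$ be the increasing traveling wave and its speed:
\[
m_{zz}+c(s)m_z+f(m)+s=0,\qquad m(0;s)=a .
\]
We write $U_0=m(\cdot;0)$. Then $c(0)=0$ and $c_0:=-c'(0)=(a_+-a_-)/\int U_0'^2$.

The noise has the form
\begin{equation}\label{noise}
\xi^\ep(t)=\delta^{-1/2}\xi(t/\delta)+h_\ep,\qquad \delta\to0,\qquad \ell:=\delta/\ep^2 .
\end{equation}
The constant $h_\ep$ is deterministic; it is zero in \cite{Fun,Web,AAKM}. The process $(\xi(s))_{s\in\R}$ is centered and stationary, and $\mathcal F_s:=\sigma(\xi(r):r\le s)$. It is of one of the two types used in those papers.

\medskip\noindent\underline{\textit{Bounded mixing noise (MN1).}}
The paths of $\xi$ are $C^1$, and $\xi,\xi'$ are bounded by a deterministic constant. The mixing rate
\[
\mathfrak m(s):=\sup\{|\PP(A\,|\,B)-\PP(A)|:\ B\in\mathcal F_0,\ \PP(B)>0,\ A\in\sigma(\xi(r):r\ge s)\}
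\]
is integrable on $(0,\infty)$. We assume $\alpha_0:=(2\int_0^\infty\E[\xi(0)\xi(s)]ds)^{1/2}>0$.

\medskip\noindent\underline{\textit{Mollified white noise (MN2).}}
Here $\xi^\ep=(W*\rho_\delta)'+h_\ep$, where $W$ is a two-sided Brownian motion and $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$. The kernel $\rho\ge0$ is smooth, even, supported in $[-1,1]$ and of integral $1$. Then \eqref{noise} holds with a Gaussian process $\xi$ whose law does not depend on $\ep$, and $\E\xi(0)^2=\|\rho\|_2^2$. We set $\alpha_0=1$.

\medskip
Our convergence results assume
\begin{equation}\tag{S}\label{S}
h_\ep=\mathcal O(\ep/\delta)\quad\text{and}\quad
\begin{cases}
\ell\to\infty&\text{for (MN1)},\\
\liminf\ \ell/|\ln\ep|>4\|\rho\|_2^2/b_0^2&\text{for (MN2)}.
\end{cases}
\end{equation}
In the notation of \cite{AAKM}, $\delta=\ep^{2\gamma_1}$ for (MN1) and $\delta=\ep^{\gamma_2}$ for (MN2). Thus \eqref{S} allows $\gamma_1<1$ and $\gamma_2<2$, instead of $\gamma_1<1/3$ and $\gamma_2<2/3$.

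\subsection{Earlier work on deterministic and stochastic interfaces}

For bounded deterministic forcing, generation and motion of interfaces go back to Chen \cite{C92}. The $\mathcal O(\ep)$ thickness is due to Alfaro, Hilhorst and Matano \cite{AHM}, and the profile to Alfaro and Matano \cite{AM}. Convergence past singularities was proved in \cite{ESS,BSS}, and for the Neumann problem in convex domains in \cite{KKR}. We adapt the barriers and the blow-up argument of these papers.

In the stochastic case, Lions and Souganidis \cite{LS} obtained a global result in $\R^n$, away from the possibly fat limit interface. They assume $\ep|\xi^\ep|+\ep|\dot\xi^\ep|\to0$, which again requires $\delta\gg\ep^{2/3}$. Recently Xu and Zhou \cite{XZ} treated space-dependent noise and nonlinear diffusion, for short times and prepared data, under $|\xi^\ep|\lesssim\ep^{-k}$ and $|\dot\xi^\ep|\lesssim\ep^{-2k}$ with $k<1/3$. We do not consider these extensions of the equation.

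The limit flow was constructed for short times in \cite{DLN}, and globally in convex domains by Gassiat and Seeger \cite{GS}. Examples in which noise removes fattening appear in \cite{DLN,SY}. That unmollified white noise is too strong for \eqref{AC} is discussed in \cite{Sou}. The mechanism behind our negative result is synchronization by noise, as in \cite{CF}. Drift of fronts under forces of mean zero has been studied in the physics literature, see for instance \cite{BB}.

\subsection{Idea of the present approach}

The barriers of \cite{Fun,Web,AAKM,LS} use the wave $m(\cdot;\ep\xi^\ep(t))$, in which the noise is frozen. Differentiating it in time produces an error $\ep\dot\xi^\ep$, and this is the origin of the exponent $2/3$. We use instead an exact front of the one-dimensional equation with the time-dependent force, so that this error never appears. What remains is to analyze the position of that front.

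Such fronts were constructed by Alikakos, Bates and Chen \cite{ABC} for periodic time dependence, and by Shen \cite{Shen} for general time dependence. We need uniform constants and Lipschitz dependence on the force, and therefore give direct proofs.

Some questions are left open. We do not determine the limit exactly at the thresholds, that is, for $\ell\asymp1$ in (MN1) or when $\ell/|\ln\ep|$ tends to the critical constant in (MN2). In nonconvex domains we describe the limit flow only while it is classical.

\section{On motion by mean curvature driven by a path}

\subsection{Classical flows}

Let $\zeta\in C([0,T])$ with $\zeta(0)=0$. Consider hypersurfaces $\Gamma_t=\partial\Omega_t$ with $\Omega_t\Subset\Omega$, whose signed distance $d(x,t)$, negative in $\Omega_t$, is continuous. We call $(\Gamma_t)$ an \emph{$r$-regular $\zeta$-flow} if the tube $\{|d|\le3r\}$ avoids $\partial\Omega$, if $d-\zeta$ is $C^{2,1}$ with $|\nabla^2d|\le1/r$ in the tube, and if
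\[
\partial_t(d-\zeta)=\Delta d\quad\text{on }\Gamma_t .
\]
This is the meaning of $V=(n-1)\kappa+\dot\zeta$. The flow is \emph{classical} if, for some $r$, it is $r$-regular with $d-\zeta\in C^{2+\alpha,1+\alpha/2}$ in the tube. Along normal lines $\partial_t(d-\zeta)$ is constant, while $\Delta d$ has derivative $-|\nabla^2d|^2$. Hence
\begin{equation}\label{tube}
|\partial_t(d-\zeta)-\Delta d|\le C(n,r)|d|\quad\text{in the tube}.
\end{equation}

\begin{lemma}\label{l:flow}
Let $\zeta\in C^{\alpha/2}$. A classical $\zeta$-flow from $\Gamma_0$ exists for a short time. If it exists on $[0,T]$, then there is $r>0$ such that, for $(\tilde\zeta,s)$ near $(\zeta,a)$ in $C^{\alpha/2}([0,T])\times\R$, there is an $r$-regular $\tilde\zeta$-flow from $\{u_0=s\}$ on $[0,T]$. Its signed distance tends to $d$ uniformly as $(\tilde\zeta,s)\to(\zeta,a)$.
\end{lemma}

\begin{proof}
Short time existence is proved in \cite{DLN}, see also \cite[Section 2]{Web}, and we use the same change of unknown. On a short interval $[t_0,t_1]$ put $\sigma(t)=\zeta(t)-\zeta(t_0)$. The law of motion says that the parallel surface $\{d=\sigma(t)\}$, with principal curvatures $k_i$, has inward velocity $\sum k_i/(1-\sigma k_i)$. For a normal graph $g$ over a fixed nearby smooth hypersurface, this reads
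\[
g_t=F(y,g,\nabla g,\nabla^2g,\sigma(t)),
\]
with $F$ smooth and strictly parabolic. By Schauder theory, the linearization of $g\mapsto(g_t-F,g(t_0))$ is an isomorphism from $C^{2+\alpha,1+\alpha/2}$ onto $C^{\alpha,\alpha/2}\times C^{2+\alpha}$. The implicit function theorem thus gives solutions depending continuously on $(\sigma,g(t_0))\in C^{\alpha/2}\times C^{2+\alpha}$. Finitely many such intervals cover $[0,T]$, and $\{u_0=s\}\to\Gamma_0$ in $C^{2+\alpha}$ as $s\to a$.
\end{proof}

\subsection{Level set flows}\label{ss:level}

Let $\Omega$ be convex. For $\zeta\in C^1$, let $w[\zeta]$ be the viscosity solution of
\begin{equation}\label{level}
w_t=\Delta w-\frac{\nabla^2w(\nabla w,\nabla w)}{|\nabla w|^2}+\dot\zeta\,|\nabla w|,\qquad \partial_\nu w=0,\qquad w(\cdot,0)=u_0-a .
\end{equation}
We use three standard facts, see \cite{Giga}. The comparison principle holds; nondecreasing functions of a solution are solutions, after taking semicontinuous envelopes; and the level sets agree with regular flows as long as those exist.

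We also use the theorem of Gassiat and Seeger \cite[Section 6]{GS}: \emph{the map $\zeta\mapsto w[\zeta]$ extends continuously, for the uniform norms, to all continuous paths with $\zeta(0)=0$.} The extension is the pathwise viscosity solution of \eqref{level}.

\section{Main results}

Let $\mathcal B$ be the set of measurable functions $b:\R\to[-b_0,b_0]$. We show in Section \ref{s:front} that for $b\in\mathcal B$ the equation $y'=f(y)+b(\tau)$ has two stable entire solutions $y_\pm$ and an unstable one $y_0$. Moreover
\begin{equation}\label{1d}
v_\tau=v_{zz}+f(v)+b(\tau)
\end{equation}
has a unique increasing front $v=\Phi(z-X(\tau),\tau)$ with
\[
\Phi(\pm\infty,\tau)=y_\pm(\tau),\qquad \Phi(0,\tau)=a,\qquad X(0)=0 .
\]
The limits are approached exponentially fast, uniformly in $b$ and $\tau$.

Suppose that $b\in\mathcal B$ is continuous and that
\begin{equation}\label{match}
b(\tau)=\ep\xi^\ep(\ep^2\tau)\quad\text{for }0\le\tau\le T/\ep^2 .
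\end{equation}
We define the bulk values, the initial level and the generation time $t^\ep$ by
\[
a^\ep_\pm(t):=y_\pm(t/\ep^2),\qquad a^\ep:=y_0(0),\qquad \int_0^{t^\ep/\ep^2}f'(y_0)\,d\tau=|\ln\ep| ,
\]
and the driving paths by
\[
\hat\zeta^\ep(t):=-\ep X(t/\ep^2),\qquad \zeta^\ep(t):=\hat\zeta^\ep(t)-\hat\zeta^\ep(t\wedge t^\ep).
\]
The time $t^\ep$ is of order $\ep^2|\ln\ep|$. The constant $\mu>0$ below depends only on $f$ and $b_0$. The first two theorems are deterministic.

\begin{theorem}[Layers of thickness $\mathcal O(\ep)$]\label{th:main}
Let $A$ be a compact interval of regular values of $u_0$ with $\max A<\min_{\partial\Omega}u_0$, and let $T,r,\eta>0$. There are $\ep_0,C>0$ with the following property. Let $\ep<\ep_0$, and let $\xi^\ep$ be any function satisfying \eqref{match} with a continuous $b\in\mathcal B$. Suppose that $a^\ep\in A$, and that $(\gamma^\ep_t)_{t\le T}$ is an $r$-regular $\zeta^\ep$-flow from $\{u_0=a^\ep\}$, with signed distance $d^\ep$. Then on $\overline\Omega\times[t^\ep,T]$
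\begin{equation}\label{sandwich}
\Phi\Big(\frac{d^\ep}\ep-C,\frac t{\ep^2}\Big)-q(t)\le u^\ep\le\Phi\Big(\frac{d^\ep}\ep+C,\frac t{\ep^2}\Big)+q(t),
\end{equation}
where $q(t)=\eta e^{-\mu(t-t^\ep)/\ep^2}+C\ep^2$. In particular $|u^\ep-a_\pm^\ep(t)|\le2\eta$ wherever $\pm d^\ep\ge 2C\ep$.
\end{theorem}

\begin{theorem}[Profile]\label{th:profile}
In the setting of Theorem \ref{th:main}, let $L_\ep\to\infty$. For small $\ep$ and $t^\ep+L_\ep\ep^2\le t\le T$, the set $\{u^\ep(\cdot,t)=a\}$ is a normal graph over $\gamma^\ep_t$. Its signed distance $\overline d{}^\ep$ satisfies
\[
\sup_{x\in\overline\Omega,\ t^\ep+L_\ep\ep^2\le t\le T}\big|u^\ep(x,t)-\Phi(\overline d{}^\ep(x,t)/\ep,\,t/\ep^2)\big|\to0 .
\]
\end{theorem}

For the random noise \eqref{noise}, we let $b(\tau)$ be the projection of $\ep\xi^\ep(\ep^2\tau)$ onto $[-b_0,b_0]$, for all $\tau\in\R$. We put
\[
W^\ep(t):=\delta^{1/2}\int_0^{t/\delta}\xi(s)\,ds,\qquad \vartheta_\ep:=-\ep^{-1}\,\E X'(0).
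\]

\begin{theorem}[The driving path]\label{th:path}
Assume \eqref{S} and fix $T>0$.
\begin{itemize}
\item[(i)] Condition \eqref{match} holds with probability tending to $1$. In probability, $a^\ep\to a$, $t^\ep/(\ep^2|\ln\ep|)\to1/f'(a)$, and $a^\ep_\pm(t)\to a_\pm$ for each $t$. For (MN1), and for (MN2) with $\ell\gg|\ln\ep|$, also $\Phi(\cdot,t/\ep^2)\to U_0$ uniformly on $\R\times[0,T]$, in probability.
\item[(ii)] For all $\beta<1/2$ and $p<\infty$,
\[
\big(\E\,\|\hat\zeta^\ep-c_0W^\ep-\vartheta_\ep t\|^p_{C^\beta([0,T])}\big)^{1/p}\le C\ep/\sqrt\delta .
\]
\item[(iii)] The drift satisfies
\[
\vartheta_\ep=-\frac{\E\,c(b(0))}\ep+\mathcal O\Big(\frac{\ep^3}{\delta^2}\Big)
=c_0h_\ep-\Big(\tfrac12c''(0)\,\E\xi(0)^2+o(1)\Big)\frac\ep\delta .
\]
One can choose $h_\ep=\mathcal O(\ep/\delta)$ so that $\vartheta_\ep=0$ for small $\ep$. If $f$ is odd and $-\xi$ has the law of $\xi$, then $h_\ep=0$ is such a choice.
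\end{itemize}
\end{theorem}

In the next statement, for (MN1), the noises along a given sequence $\ep\to0$ are realized on a probability space on which $W^\ep\to\alpha_0W$ almost surely. For the original noises one thus obtains convergence in law.

\begin{theorem}[Sharp interface limit]\label{th:limit}
Assume \eqref{S} and $\vartheta_\ep\to\vartheta\in[-\infty,\infty]$. If $\vartheta$ is finite, put $\zeta(t)=c_0\alpha_0W(t)+\vartheta t$. Then every sequence $\ep\to0$ has a subsequence along which {\rm(i)} and {\rm(ii)} hold almost surely.
\begin{itemize}
\item[(i)] If the classical $\zeta$-flow from $\Gamma_0$ exists on $[0,T]$, then the hypotheses of Theorems \ref{th:main} and \ref{th:profile} hold for some $A$, $r$ and all small $\ep$. Moreover $d^\ep\to d$ uniformly.
\item[(ii)] If $\Omega$ is convex and $w=w[\zeta]$, then $u^\ep-a_\pm^\ep\to0$ locally uniformly in $\{(x,t):t>0,\ \pm w(x,t)>0\}$.
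\end{itemize}
Furthermore:
\begin{itemize}
\item[(iii)] If $\vartheta$ is finite and $\Omega$ is convex, then for every $t>0$ the set $\{w(\cdot,t)=0\}$ almost surely has measure zero, and
\[
u^\ep(\cdot,t)\to a_-\mathbf 1_{\{w(\cdot,t)<0\}}+a_+\mathbf 1_{\{w(\cdot,t)>0\}}\quad\text{in $L^2(\Omega)$, in probability}.
\]
\item[(iv)] If $\vartheta=\pm\infty$, then $u^\ep(\cdot,t)\to a_\pm$ in $L^2(\Omega)$, in probability, for every $t>0$.
\end{itemize}
\end{theorem}

For cubic-like $f$, set
\[
\theta_*:=4\|\rho\|_2^2/b_*^2 .
\]
If $\liminf\ell/|\ln\ep|>\theta_*$, the (MN2) condition in \eqref{S} holds with $b_0$ close to $b_*$. The next result shows that this constant cannot be lowered.

\begin{theorem}[Destruction of the interface]\label{th:destroy}
Let $f$ be cubic-like and $\ep h_\ep\to0$. Assume either (MN1) with $\ell\to0$, or (MN2) with $\limsup\ell/|\ln\ep|<\theta_*$. In the latter case true white noise, $\delta=0$, is allowed. Then for all $t_0,\eta>0$
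\[
\sup_{t\ge t_0}\PP\Big(\max_{\overline\Omega}u^\ep(\cdot,t)-\min_{\overline\Omega}u^\ep(\cdot,t)>\eta\Big)\to0 .
\]
\end{theorem}

We summarize what this gives for the equation without counterterm.

\begin{corollary}\label{cor}
Let $h_\ep=0$. The limit law is \eqref{mmc}, that is, Theorem \ref{th:limit} holds with $\vartheta=0$, in the following cases.
\begin{itemize}
\item[(a)] Any $f$, either noise, and $\delta\gg\ep$. If $c''(0)\neq0$, which does occur, then $\vartheta\ne0$ for $\delta=\ep$, and $\vartheta$ is infinite for $\delta\ll\ep$ within \eqref{S}.
\item[(b)] $f(u)=u-u^3$, (MN1), and $\delta\gg\ep^{4/3}$. If $\E\xi(0)^3\ne0$, then $\vartheta\neq0$ for $\delta=\ep^{4/3}$, and $\vartheta$ is infinite for $\ep^2\ll\delta\ll\ep^{4/3}$.
\item[(c)] $f(u)=u-u^3$, symmetric (MN1) noise, and $\delta\gg\ep^2$. For $\delta\ll\ep^2$ the interface is destroyed.
\item[(d)] $f(u)=u-u^3$, (MN2), and $\liminf\delta/(\ep^2|\ln\ep|)>27\|\rho\|_2^2$. If instead $\limsup\delta/(\ep^2|\ln\ep|)<27\|\rho\|_2^2$, the interface is destroyed.
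\end{itemize}
\end{corollary}

Section \ref{s:front} constructs the fronts. Sections \ref{s:gen} and \ref{s:prop} treat the emergence and the propagation of layers. Section \ref{s:conv} proves Theorems \ref{th:main}, \ref{th:path}, \ref{th:limit} and the corollary. The last two sections prove Theorems \ref{th:profile} and \ref{th:destroy}.

\section{Fronts under a time-dependent force}\label{s:front}

As $s$ runs through $[-b_0,b_0]$, the three zeros of $f+s$ fill disjoint compact intervals $I_-<I_0<I_+$. Elsewhere in $[-R,R]$, each $f+s$ has the sign of $f$. A superscript $j$ denotes the closed $j\eta_0$-neighborhood of an interval. Fix $\eta_0,\mu>0$ such that $I^2_-,I_0^2,I_+^2$ are disjoint subsets of $(-R,R)$ and
\[
f'\le-\mu\ \text{ on }I^2_\pm,\qquad f'\ge\mu\ \text{ on }I_0^2 .
\]
For $b\in\mathcal B$, the flow of $y'=f(y)+b$ preserves and contracts $I_\pm$ forward in time, and $I_0$ backward in time. So each interval contains exactly one entire solution, denoted by $y_\pm$ and $y_0$, and
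\begin{equation}\label{y}
|y_\pm(\tau)-a_\pm|\le\int_0^\infty e^{-\mu s}|b(\tau-s)|ds,\qquad |y_0(\tau)-a|\le\int_0^\infty e^{-\mu s}|b(\tau+s)|ds .
\end{equation}
When $b$ is only measurable, \eqref{1d} is understood as a classical equation for $v-\int_0^\tau b$. The constants in this section do not depend on $b$.

\subsection{Existence}

\begin{prop}\label{p:front}
For $b\in\mathcal B$, equation \eqref{1d} has an entire solution $v=\Phi(z-X(\tau),\tau)$ with $\Phi(\pm\infty,\tau)=y_\pm(\tau)$, $\Phi(0,\tau)=a$, $X(0)=0$, and
\begin{gather}
\Phi_z\ge c_1>0\ \text{ where }\Phi\notin I_-^1\cup I_+^1,\qquad \Phi_z\ge c_L>0\ \text{ for }|z|\le L,\label{steep}\\
\Phi_z+|\Phi_{zz}|\le Ce^{-\lambda|z|},\qquad |\Phi_{zzz}|+|X'|\le C,\label{decay}
\end{gather}
for some $\lambda>0$ and every $L$.
\end{prop}

\begin{proof}
Put $p_-=\max I_-+\eta_0/2$ and $p_+=\min I_+-\eta_0/2$. Choose a smooth $g$ on $[p_-,p_+]$ with $g(p_\pm)=0$, $g=1$ on $I_0^1$, $g'>0$ to the left of $I_0^1$, and $g'<0$ to its right. For $|s|\le b_0$, the function $-(f+s)g'$ is nonnegative and has a positive lower bound outside $I_0^2$, while $f'\ge\mu$ on $I_0^2$. Hence for large $N$ the function $H=g^N$, extended by zero, is $C^2$ and satisfies
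\[
f'H-(f+s)H'\ge\mu H\qquad(|s|\le b_0).
\]
Fix $c_2>0$ so small that $c_2^2|HH''|\le\mu$ and $U_0'\ge c_2H(U_0)$.

Let $v^k$ solve \eqref{1d} for $\tau>-k$, with $v^k(\cdot,-k)=U_0$. It is increasing in $z$. Its limits at $\pm\infty$ solve the ODE and stay in $I_\pm$. Parabolic estimates bound $v^k_z$, $v^k_{zz}$, $v^k_{zzz}$ uniformly. The function $Q=v^k_z-c_2H(v^k)$ satisfies
\[
Q_\tau-Q_{zz}-\big[f'+c_2H''(v_z^k+c_2H)\big]Q=c_2\big(f'H-(f+b)H'\big)+c_2^3H^2H''\ge0 .
\]
Therefore $Q\ge0$, which is the first bound in \eqref{steep}.

Define $X_k$ by $v^k(X_k(\tau),\tau)=a$. By that bound, $|X_k'|\le C$, and $v^k\in I^1_\pm$ for $\pm(z-X_k)\ge L_0$, with $L_0$ fixed. In these two regions $Ce^{-\lambda|z-X_k(\tau)|}$ is a supersolution of the equation for $v^k_z$, provided $\lambda^2+\lambda\|X_k'\|_\infty\le\mu$. For small $\lambda$ it also dominates $U_0'$ initially. This gives the decay of $v_z^k$, and interior estimates give that of $v^k_{zz}$.

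A subsequence of $v^k(\cdot+X_k(0),\cdot)$ converges to an entire solution with the same bounds. Its limits at $\pm\infty$ are entire solutions of the ODE in $I_\pm$, hence equal $y_\pm$. The second bound in \eqref{steep} follows from the first, from $|X'|\le C$ and from the Harnack inequality.
\end{proof}

By \eqref{steep} and the sign of $f'$ on $I_\pm^2$, there is $A_0$ such that
\begin{equation}\label{key}
\pm\big(f(\Phi\pm q)-f(\Phi)\big)\le q\,(A_0\Phi_z-\mu)\qquad\text{for }0\le q\le\eta_0 .
\end{equation}

\subsection{Uniqueness and loss of memory}

The next lemma combines the barriers of Fife and McLeod \cite{FM} with Chen's squeezing method \cite{C97}. Write $\|b\|_*=\operatorname{ess\,sup}_{\tau\le0}e^{\lambda_*\tau}|b(\tau)|$.

\begin{lemma}\label{l:squeeze}
Given $K$, there are $e_0,\lambda_*,C>0$ with the following property. Let $b,\tilde b\in\mathcal B$ with $\|b-\tilde b\|_\infty\le e_0$. Let $v$ be as in Proposition \ref{p:front}, and let $\tilde v$ solve \eqref{1d} with $\tilde b$ for $\tau\le0$. Suppose that for each $\tau\le0$ there is $k$ with
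\[
v(\cdot+k,\tau)-\eta_0/2\le\tilde v(\cdot,\tau)\le v(\cdot+k+K,\tau)+\eta_0/2 .
\]
Then $\|\tilde v(\cdot,0)-v(\cdot+k,0)\|_\infty\le C\|b-\tilde b\|_*$ for some $k$.
\end{lemma}

\begin{proof}
Say that $(s,q)$ \emph{traps} at time $\tau$ if $s\ge0$, $0\le q\le\eta_0/2$, and for some $k$
\[
v(\cdot+k,\tau)-q\le\tilde v(\cdot,\tau)\le v(\cdot+k+s,\tau)+q .
\]
Put $N=s+Mq$, where $M(1-e^{-\mu})=2A_0+1$, and put $K_1=K+M\eta_0$.

Suppose that $(s,q)$ traps at some time, which we relabel as $0$, and that $N\le K_1$. Let $e$ be the supremum of $|b-\tilde b|$ on $[0,1]$. Solve $\bar q'=-\mu\bar q+e$ and $p'=A_0\bar q$, with $\bar q(0)=q$ and $p(0)=0$. By \eqref{key},
\[
v^-=v(z+k-p,\tau)-\bar q,\qquad v^+=v(z+k+s+p,\tau)+\bar q
\]
are a sub- and a supersolution of the equation for $\tilde v$.

The functions $v^+-\tilde v$ and $\tilde v-v^-$ are thus nonnegative supersolutions of $\partial_\tau-\partial_{zz}+C$. By \eqref{steep}, their sum at time $0$ is at least $cs$ on $|z+k-X(0)|\le1$. The heat kernel then shows that, at time $1$, one of them is at least $c'_Ls$ on $|z+k-X(1)|\le L$.

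Move the corresponding barrier toward $\tilde v$ by a translation of length $\theta s$, with $\theta=\theta(L)\in(0,1)$ small. The ordering is preserved on that interval. Outside it, by \eqref{decay}, the barrier changes by at most $Ce^{-\lambda L}\theta s$, with $C$ independent of $L$. So $\tilde v(\cdot,1)$ lies between translates with parameters
\[
s'\le s-\theta s+2A_0(q+e),\qquad q'\le e^{-\mu}q+e+Ce^{-\lambda L}\theta s .
\]
Fix $L$ large and then $e_0$ small. We obtain $q'\le\eta_0/2$ and
\[
N'\le N-\tfrac12\theta s-q+Ce\le(1-\theta_1)N+Ce\le K_1
\]
for some $\theta_1\in(0,1)$.

Start from $(K,\eta_0/2)$ at time $-j$ and iterate. At time $0$ we get a trapping pair with
\[
N\le(1-\theta_1)^jK_1+C\sum_{i\ge0}(1-\theta_1)^i\sup_{[-i-1,-i]}|b-\tilde b| .
\]
The corresponding shifts $k$ stay bounded as $j\to\infty$. It remains to choose $\lambda_*$ with $e^{\lambda_*}(1-\theta_1)<1$.
\end{proof}

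Taking $\tilde b=b$ shows that the front is unique. In particular $\Phi(\cdot,\tau)$ is a function of $b(\tau+\cdot)$. For continuous $b$, so is the speed
\begin{equation}\label{speed}
X'(\tau)=-\frac{\Phi_{zz}(0,\tau)+b(\tau)}{\Phi_z(0,\tau)} .
\end{equation}
For $b\equiv s$ we recover $m(\cdot;s)$ and $c(s)$.

\begin{prop}\label{p:lip}
There are $\lambda_*,C>0$ such that, for all continuous $b,\tilde b\in\mathcal B$, the associated fronts satisfy
\[
\|\Phi(\cdot,0)-\tilde\Phi(\cdot,0)\|_{C^2(\R)}+|X'(0)-\tilde X'(0)|\le C\|b-\tilde b\|_* .
\]
\end{prop}

\begin{proof}
By subdividing the segment from $b$ to $\tilde b$, we may assume that $\|b-\tilde b\|_\infty$ is small. Then $|y_\pm-\tilde y_\pm|\le\eta_0/4$. By \eqref{decay}, Lemma \ref{l:squeeze} applies with a fixed $K$.

Apply it at time $-1$. For some $k$, the difference $\tilde v-v(\cdot+k,\cdot)$ is $\mathcal O(\|b-\tilde b\|_*)$ at that time, hence on $\R\times[-1,0]$. After subtracting $\int_{-1}^\tau(\tilde b-b)$, the Schauder estimate gives the same bound in $C^2(\R)$ at time $0$. Since $\tilde v(0,0)=v(0,0)=a$, \eqref{steep} yields $|k|\le C\|b-\tilde b\|_*$. The claim follows from \eqref{decay} and \eqref{speed}.
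\end{proof}

In particular $c$ is Lipschitz on $[-b_0,b_0]$. Near $s=0$ the map $s\mapsto(m,c)\in C^2_b(\R)\times\R$ is $C^2$, by the implicit function theorem. Indeed, the linearization $(\phi,c)\mapsto(\phi''+f'(U_0)\phi+cU_0',\phi(0))$ is an isomorphism onto $C_b(\R)\times\R$.

\section{Emergence of the layers}\label{s:gen}

In this section and the next, $b\in\mathcal B$ is continuous and satisfies \eqref{match}, and $a^\ep\le\bar a$ for a fixed $\bar a<\min_{\partial\Omega}u_0$. The unstable solution $y_0$ takes over the role that the unstable zero plays in \cite{AHM,AAKM}.

\begin{prop}\label{p:gen}
For $\eta>0$ there are $M_0,\ep_0>0$, independent of $b$, such that for $\ep<\ep_0$
\[
a^\ep_-(t^\ep)-\eta\le u^\ep(\cdot,t^\ep)\le a_+^\ep(t^\ep)+\eta ,
\]
and $|u^\ep(x,t^\ep)-a_\pm^\ep(t^\ep)|\le\eta$ wherever $\pm(u_0(x)-a^\ep)\ge M_0\ep$.
\end{prop}

\begin{proof}
Let $Y(\tau,s)$ solve $Y_\tau=f(Y)+b$ with $Y(0,s)=s\in[-R,R]$. Put $G(\tau)=\exp\int_0^\tau f'(y_0)$ and $\tau^\ep=t^\ep/\ep^2$. Then $G'\ge\mu G$, $G'\le CG$ and $G(\tau^\ep)=1/\ep$.

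Let $\sigma\in[0,\infty]$ be the first time at which $Y$ is not in the interior of $I_0^1$. Before $\sigma$, the bounded quantity $|Y-y_0|$ grows at an exponential rate at least $\mu$. Hence $\int_0^\sigma|Y-y_0|\le C$, and so on $[0,\sigma]$
\[
Y_s=\exp\int_0^\tau f'(Y)\asymp G,\qquad |Y-y_0|\asymp|s-a^\ep|\,G .
\]
After $\sigma$, the solution enters $I_\pm^1$ within a bounded time and stays there, where $\pm$ is the sign of $s-a^\ep$. Since $f'\le-\mu$ on $I_\pm^1$, we deduce for all $\tau\ge0$
\begin{equation}\label{Y}
0<Y_s\le CG,\qquad |Y_{ss}|=Y_s\Big|\int_0^\tau f''(Y)Y_s\Big|\le CG\,Y_s .
\end{equation}
We also get $|Y-y_\pm|\le Ce^{-\mu(\tau-\sigma)}$ for $\tau\ge\sigma$. If $|s-a^\ep|\ge M\ep$, then $G(\sigma)\le C/(M\ep)$, so $\tau^\ep-\sigma\ge c\ln(M/C)$. For large $M$ it follows that
\begin{equation}\label{Y2}
|Y(\tau^\ep,s)-y_\pm(\tau^\ep)|\le\eta\quad\text{if }\pm(s-a^\ep)\ge M\ep .
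\end{equation}

Choose smooth nondecreasing functions $\chi^\pm$ that equal the identity up to a level slightly above $\bar a$ and are constant above $\min_{\partial\Omega}u_0$. We can arrange that $\psi^\pm=\chi^\pm(u_0)$ satisfy $-R<\psi^-\le u_0\le\psi^+<R$. Note that $\partial_\nu\psi^\pm=0$. Set
\[
w^\pm(x,t)=Y\big(t/\ep^2,\ \psi^\pm(x)\pm C_1\ep^2G(t/\ep^2)\big),\qquad 0\le t\le t^\ep ,
\]
and write $\mathcal Lw=w_t-\Delta w-\ep^{-2}f(w)-\ep^{-1}\xi^\ep$. By \eqref{Y},
\[
\pm\mathcal Lw^\pm\ge Y_s\big(C_1\mu G-|\Delta\psi^\pm|-CG|\nabla\psi^\pm|^2\big)\ge0
\]
for large $C_1$. Thus $w^-\le u^\ep\le w^+$. At time $t^\ep$ the correction $C_1\ep^2G$ equals $C_1\ep$. Now \eqref{Y2} gives the result with $M_0=M+C_1$, since also $Y(t/\ep^2,-R)\le u^\ep\le Y(t/\ep^2,R)$.
\end{proof}

\section{Propagation of the layers}\label{s:prop}

One comparison result will serve for both smooth and generalized flows. Let $D$ be bounded and lower semicontinuous on $\overline\Omega\times[t^\ep,T]$. We call $D$ an \emph{upper barrier} with constants $r,\Lambda$ if every $\phi\in C^{2,1}$ touching $D$ from below at a point $(x,t)$ with $t^\ep<t<T$ satisfies there:
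\begin{itemize}
\item[(B1)] $\partial_\nu\phi\ge0$, if $x\in\partial\Omega$;
\item[(B2)] $|\nabla\phi|\le\Lambda$ and $\phi_t-\Delta\phi\ge-\Lambda/\ep$, if $x\in\Omega$;
\item[(B3)] $|\nabla\phi|=1$ and $\phi_t-\Delta\phi-\dot\zeta^\ep\ge-\Lambda|D|$, if $x\in\Omega$ and $|D|<r$.
\end{itemize}
Note that $\dot\zeta^\ep=-X'/\ep=\mathcal O(1/\ep)$ for $t>t^\ep$. Reversing the signs defines lower barriers, and the next result has an obvious counterpart for them.

\begin{prop}\label{p:barrier}
Let $0<\eta\le\eta_0/2$, and let $M_0$ be given by Proposition \ref{p:gen} for $\eta/2$. Given $r,\Lambda,M_1,T$, there are $C,\ep_0$ with the following property. Let $\ep<\ep_0$, and let $D$ be an upper barrier such that $u_0\le a^\ep-M_0\ep$ wherever $D(\cdot,t^\ep)\le-M_1\ep$. Then
\[
u^\ep\le\Phi(D/\ep+C,\,t/\ep^2)+\eta e^{-\mu(t-t^\ep)/\ep^2}+C\ep^2\qquad\text{for }t^\ep\le t<T .
\]
\end{prop}

\begin{proof}
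Set $U=\Phi(D/\ep+p(t),t/\ep^2)+q(t)$, where
\[
q=\eta e^{-\mu(t-t^\ep)/\ep^2}+C_1\ep^2,\qquad \dot p=\Lambda p+A_0q/\ep^2,\qquad p(t^\ep)=K .
\]
Proposition \ref{p:gen} and \eqref{decay} give $u^\ep\le U$ at time $t^\ep$ if $K$ is large. Since $\int q/\ep^2\le\eta/\mu+C_1T$, the function $p$ is bounded independently of $\ep$.

We check that $U$ is a viscosity supersolution. Because $\Phi_z>0$, a test function touching $U$ from below is locally of the form $\Phi(\phi/\ep+p,t/\ep^2)+q$, where $\phi$ touches $D$ from below. So (B1) gives the boundary inequality. In the interior we use $\Phi_\tau=\Phi_{zz}+X'\Phi_z+f(\Phi)+b$. With $z=D/\ep+p$, the operator $\mathcal L$ applied to the test function equals $E_1+E_2$, where
\begin{align*}
E_1&=\dot p\,\Phi_z+\dot q-\ep^{-2}\big(f(\Phi+q)-f(\Phi)\big),\\
E_2&=\ep^{-1}\Phi_z(\phi_t-\Delta\phi-\dot\zeta^\ep)+\ep^{-2}\Phi_{zz}(1-|\nabla\phi|^2).
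\end{align*}
No term involves $b'$.

By \eqref{key}, $E_1\ge\Lambda p\,\Phi_z+\mu C_1$. If $|D|<r$, then (B3) gives $E_2\ge-\Lambda(|z|+p)\Phi_z$. If $|D|\ge r$, then $|z|\ge r/(2\ep)$ for small $\ep$, and (B2) with \eqref{decay} gives $E_2\ge-1$. Hence $E_1+E_2\ge0$ once $\mu C_1\ge1+\Lambda\sup|z|\Phi_z$. The comparison principle finishes the proof.
\end{proof}

From now on $\varphi$ is a smooth odd function which equals the identity on $[-r,r]$, has $\varphi'>0$ on $(-2r,2r)$, and is constant on $[2r,\infty)$.

\section{The layers and their limit}\label{s:conv}

\subsection{Proof of Theorem \ref{th:main}}

We may assume $\eta\le\eta_0/2$. By \eqref{tube}, $D=\varphi(d^\ep)$ is both an upper and a lower barrier, with $\Lambda$ independent of $\ep$ and $b$. Since $\zeta^\ep=0$ on $[0,t^\ep]$, we have $|D(\cdot,t^\ep)-D(\cdot,0)|\le Ct^\ep\le\ep$. Since $A$ is a compact set of regular values, $|u_0-a^\ep|\ge c|D(\cdot,0)|$, and $u_0-a^\ep$ has the sign of $D(\cdot,0)$.

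So Proposition \ref{p:barrier} and its counterpart apply with a large $M_1$. Replacing $D$ by $d^\ep$ costs an exponentially small error, which gives \eqref{sandwich}. The last assertion follows from \eqref{decay}, after enlarging $C$. \qed

\subsection{Proof of Theorem \ref{th:path}}

We use a classical moment bound for weakly dependent processes; compare \cite{Rio}.

\begin{lemma}\label{l:mom}
Let $Z$ be centered, adapted to $(\mathcal F_s)$ and jointly stationary with $\xi$. Let $p\ge2$ be an even integer, and suppose that $\|Z_0\|_p+\int_0^\infty\|\E[Z_s|\mathcal F_0]\|_p\,ds\le K$. Then $\|\int_0^SZ\|_p\le pK\sqrt S$.
\end{lemma}

\begin{proof}
With $J_s=\int_0^sZ$ we have $J_S^p=p(p-1)\int_0^S\int_s^SJ_s^{p-2}Z_sZ_t\,dt\,ds$. Conditioning on $\mathcal F_s$ and using H\"older's inequality, we get
\[
\sup_{s\le S}\|J_s\|_p^p\le p^2K^2S\,\sup_{s\le S}\|J_s\|_p^{p-2}.\qedhere
\]
\end{proof}

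The lemma applies to $Z=\xi$. Indeed, for (MN1) any bounded $F$ measurable with respect to $\sigma(\xi(r):r\ge s)$ satisfies
\begin{equation}\label{mix}
\|\E[F|\mathcal F_0]-\E F\|_\infty\le2\mathfrak m(s)\|F\|_\infty ,
\end{equation}
and for (MN2) such an $F$ is independent of $\mathcal F_0$ when $s\ge2$.

Write $x(\tau)=\ep\xi^\ep(\ep^2\tau)=\ell^{-1/2}\xi(\tau/\ell)+\ep h_\ep$, so that $b$ is the truncation of $x$. By \eqref{S}, $\ep h_\ep=\mathcal O(1/\ell)$ and $\|x(\tau)\|_p\le C\ell^{-1/2}$.

\smallskip\noindent\emph{Proof of} (i).
For (MN1), $\|x\|_\infty\to0$. For (MN2), Rice's formula for the expected number of crossings gives
\begin{equation}\label{rice}
\PP\Big(\sup_{[0,S]}|\xi|>u\Big)\le C(1+S)\,e^{-u^2/(2\|\rho\|_2^2)} .
\end{equation}
Take $S=T/\delta\le T\ep^{-2}$ and $u=\sqrt\ell\,(b_0-\ep|h_\ep|)$. The right side tends to $0$ by \eqref{S}, which proves the first claim.

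By \eqref{y}, $\E|y_\pm-a_\pm|+\E|y_0-a|\le C\ell^{-1/2}$ at each time. This gives the limits of $a^\ep_\pm(t)$ and $a^\ep$. It also gives $\E\int_0^{|\ln\ep|/\mu}|f'(y_0)-f'(a)|=o(|\ln\ep|)$, and hence the limit for $t^\ep$. If $\ell\gg|\ln\ep|$, then \eqref{rice} shows that $\sup|b|\to0$ on $[-\ep^{-2},T\ep^{-2}]$ in probability. The last claim thus follows from Proposition \ref{p:lip}.

\smallskip\noindent\emph{Proof of} (ii).
Let $\omega(\tau)=\int_0^\infty e^{-\lambda_*\sigma}|x'(\tau-\sigma)|\,d\sigma$, so that $\|\omega(\tau)\|_p\le C\ell^{-3/2}$. Comparing $b(\tau+\cdot)$ with the constant $b(\tau)$ in Proposition \ref{p:lip} gives
\begin{equation}\label{adiab}
\|\Phi(\cdot,\tau)-m(\cdot;b(\tau))\|_{C^2}+|X'(\tau)-c(b(\tau))|\le C\omega(\tau).
\end{equation}
Also $|c(b)+c_0x|\le Cx^2$. Hence the stationary adapted process
\[
Z_s:=\ell X'(\ell s)+c_0\ell^{1/2}\xi(s)
\]
satisfies $|Z_s|\le C\ell\,(\omega+x^2+\ep|h_\ep|)$, with $\omega$ and $x$ evaluated at $\ell s$. So $\|Z_s\|_p\le C$ for all $p<\infty$, and also for $p=\infty$ in the case (MN1).

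For $s>0$, define $\tilde Z_s$ in the same way, after replacing $b$ on $(-\infty,\ell s/2]$ by the constant $b(\ell s/2)$. It obeys the same bounds and depends only on $\xi|_{[s/2,s]}$. By Proposition \ref{p:lip},
\[
\|Z_s-\tilde Z_s\|_p\le C\ell\,e^{-\lambda_*\ell s/2}\,\|\omega(0)\|_p\le Ce^{-\lambda_*s/2}.
\]
Apply \eqref{mix}, or independence, to $\tilde Z_s$. We find that $Z-\E Z_0$ satisfies the hypothesis of Lemma \ref{l:mom}, with $K$ independent of $\ep$. Now
\[
\hat\zeta^\ep(t)-c_0W^\ep(t)-\vartheta_\ep t=-\ep\int_0^{t/\delta}(Z_s-\E Z_0)\,ds .
\]
The increment of this process between $t$ and $t'$ therefore has $L^p$ norm at most $C\ep\delta^{-1/2}|t-t'|^{1/2}$. Kolmogorov's criterion gives (ii).

\smallskip\noindent\emph{Proof of} (iii).
Put $\psi=\Phi-m(\cdot;b(\tau))$. Subtracting the equations of $\Phi$ and $m$, we obtain
\[
\Phi_\tau=\psi_{zz}+f'(U_0)\psi+(X'-c(b))U_0'+\mathcal R,
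\]
where
\[
\mathcal R=(X'-c(b))(\Phi_z-U_0')+c(b)\psi_z+f(\Phi)-f(m)-f'(U_0)\psi .
\]
By \eqref{adiab} and Proposition \ref{p:lip}, $|\mathcal R|\le C\omega(|b|+\omega)$. Integrate against $U_0'$, which annihilates $\psi_{zz}+f'(U_0)\psi$. The process $\int\Phi U_0'\,dz$ is stationary and bounded, with bounded derivative, so its derivative has mean zero. Therefore $\E[X'-c(b)]=\mathcal O(\ell^{-2})$, which is the first formula.

The second formula follows from Taylor expansion of $c$ and dominated convergence. It is uniform for $|h_\ep|\le H\ep/\delta$, for any fixed $H$. Since $\vartheta_\ep$ is continuous in $h_\ep$, it vanishes somewhere in this interval if $H$ is large. Finally, if $f$ is odd, then $-v(-z,\tau)$ is the front for $-b$. So $\E X'(0)=0$ when $b$ has a symmetric law. \qed

\subsection{Proof of Theorem \ref{th:limit}}

Let $\beta<1/2$. For (MN2), $W^\ep\to W$ in $C^\beta([0,T])$ almost surely. For (MN1) we use the invariance principle \cite[Theorem VIII.3.79]{JS}: if $\xi$ is bounded, centered, stationary and ergodic, and $\int_0^\infty\|\E[\xi(s)|\mathcal F_0]\|_\infty ds<\infty$, then $W^\ep\to\alpha_0W$ in law. Lemma \ref{l:mom} gives tightness in $C^\beta$. Skorokhod's theorem then provides the realization announced before the statement.

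Let $\vartheta$ be finite. By Theorem \ref{th:path} we can pass to a subsequence along which the following hold almost surely, for all $T$ and all $\beta<1/2$: condition \eqref{match} is eventually true, $a^\ep\to a$, and $\hat\zeta^\ep\to\zeta$ in $C^\beta([0,T])$. As $t^\ep\to0$, also $\zeta^\ep\to\zeta$ in $C^{\alpha/2}$. Assertion (i) now follows from Lemma \ref{l:flow}, with $A$ a small interval around $a$.

\smallskip\noindent\emph{Proof of} (ii).
Fix $\theta>0$ and put
\[
w^\ep=w[\hat\zeta^\ep],\qquad E_t=\{w^\ep(\cdot,t)\le-\theta\},\qquad \mathsf d(x,t)=\operatorname{dist}(x,E_t)\in[0,\infty].
\]
We claim that $D=\varphi(\mathsf d-3r)$ is an upper barrier, with $\Lambda$ depending on $r$ but not on $\ep$. The argument is that of \cite{ESS,BSS,KKR}.

First let $\phi$ touch $\mathsf d$ from below at $(x_0,t_0)$, where $x_0\in\Omega$ and $0<\mathsf d<\infty$. Let $y_0\in E_{t_0}$ be a nearest point, and let $e=(x_0-y_0)/|x_0-y_0|$. Since $\phi(\cdot,t_0)\le|\cdot-y_0|$, we have $\nabla\phi=e$ and $\nabla^2\phi(e,e)\le0$. The function $\phi(y+x_0-y_0,t)-\phi(x_0,t_0)$ touches the supersolution $\mathbf 1_{\{w^\ep>-\theta\}}$ of \eqref{level} from below at $(y_0,t_0)$. If $y_0\in\partial\Omega$, then $e\cdot\nu(y_0)<0$ by convexity. So in all cases the differential inequality holds, and $\phi_t-\Delta\phi\ge\dot\zeta^\ep$. This gives (B2) and (B3) where $r<\mathsf d<5r$.

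Where $\mathsf d\ge5r$, the function $D$ is maximal and (B2) is clear. Suppose $\mathsf d(x_0,t_0)\le r$. Comparison with subsolutions of \eqref{level} of the form $\varrho^2-|x-y|^2-C_\ep(t-t_0+s)$ shows that $E_{t_0}$ lies within distance $C_\ep\sqrt s$ of $E_{t_0-s}$. As $\varphi$ is flat at $-2r$,
\[
D(x,t_0-s)\le D(x_0,t_0)+o(|x-x_0|^2+s)\qquad(s\ge0).
\]
A test function for $D$ thus has $\nabla\phi=0$ and $\Delta\phi\le0\le\phi_t$, which is (B2). Finally, at $x_0\in\partial\Omega$ with $0<\mathsf d<\infty$, convexity gives $e\cdot\nu(x_0)\ge0$, and (B1) follows. It is trivial when $\mathsf d$ is $0$ or $\infty$. The claim is proved.

By Subsection \ref{ss:level}, $w^\ep\to w$ locally uniformly. Hence, for small $r$ and $\ep$, we have $u_0\le a-\theta/2$ wherever $D(\cdot,t^\ep)\le0$. Proposition \ref{p:barrier} gives $u^\ep\le a_-^\ep+o(1)$ on $E_t$, locally uniformly in $t>0$. Also $u^\ep\ge Y(t/\ep^2,-R)=a_-^\ep-o(1)$. Any compact subset of $\{w<0\}$ lies in $\{w^\ep\le-\theta\}$ for small $\theta$ and $\ep$. The region $\{w>0\}$ is treated in the same way with lower barriers.

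\smallskip\noindent\emph{Proof of} (iii).
Fix a path $\zeta\in C^\beta$ with $\beta>\alpha/2$, and put $w^h=w[\zeta+ht]$ for $h\in\R$. We claim that
\begin{equation}\label{order}
h<h',\quad t>0,\quad w^{h'}(x,t)\le0\quad\Longrightarrow\quad w^h(x,t)<0 .
\end{equation}
Take smooth $\zeta_k\to\zeta$ in $C^{\alpha/2}$, and let $w_k^h=w[\zeta_k+ht]$. For a short time, let $\partial\Omega^h_t$ be the classical $(\zeta+ht)$-flow from $\Gamma_0$, with signed distance $d^h$.

If $x\in\Omega^h_t$, Lemma \ref{l:flow} gives $\theta>0$ such that, for large $k$, the point $x$ is enclosed at time $t$ by the $(\zeta_k+ht)$-flow from $\{u_0=a-\theta\}$. So $w_k^h(x,t)\le-\theta$, and $w^h(x,t)<0$. In the same way $w^h>0$ outside $\overline{\Omega^h_t}$.

Near $\Gamma_0$, the function $d^h-\zeta-ht$ is $C^{2,1}$. Its value and its time derivative at $t=0$ do not depend on $h$. Thus $d^{h'}-d^h=(h'-h)t+o(t)$ uniformly. Consequently $\overline{\Omega^{h'}_{t_1}}\subset\Omega^h_{t_1}$ for all small $t_1>0$, and \eqref{order} holds at these times.

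By compactness, for such a $t_1$ there is $\theta>0$ such that
\[
\{w_k^{h'}\le\theta\}\subset\{w_k^h<-\theta\}\quad\text{at time }t_1,\text{ for all large }k .
\]
Since $w_k^{h'}$ is a supersolution of the equation for $w^h_k$, this inclusion persists at later times. Letting $k\to\infty$ proves \eqref{order}.

Now let $\zeta=c_0\alpha_0W+\vartheta t$, and fix $x$ and $t>0$. By \eqref{order}, $w^h(x,t)=0$ for at most one $h$. By Fubini's theorem, $\PP(w^h(x,t)=0)=0$ for almost every $h$. The laws of $\zeta+h\,\cdot$ and $\zeta$ on $[0,t]$ are equivalent by the Cameron--Martin theorem. So $\PP(w(x,t)=0)=0$, and integration in $x$ gives the first assertion. The second follows from (ii), Theorem \ref{th:path}(i), and the bound $|u^\ep|\le R$, which holds under \eqref{match}.

\smallskip\noindent\emph{Proof of} (iv).
Let $\vartheta=-\infty$; the other case is symmetric. Fix $x_0\in\Omega$ and $0<t_0<T$. Take a smooth path $\bar x(t)$ in $\Omega$ which equals a point $x_1\in\Omega_0$ for $t\le t_0/2$, and equals $x_0$ for $t\ge t_0$. Choose $r$ with $B(\bar x(t),7r)\subset\Omega$ and $B(x_1,5r)\subset\Omega_0$. With $M=\max|\bar x'|+(n-1)/r$, put
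\[
g(t)=-\zeta^\ep(t)-Mt,\qquad \varrho(t)=4r+g(t)-\max_{[t^\ep,t]}g .
\]
By Theorem \ref{th:path}(ii), $g$ is on $[t^\ep,T]$ the sum of a process that is tight in $C([0,T])$ and an affine function whose slope tends to $+\infty$. So $3r\le\varrho\le4r$ with probability tending to $1$.

Since $g-\varrho$ is nondecreasing, $D=\varphi(|x-\bar x(t)|-\varrho(t))$ is then an upper barrier. Proposition \ref{p:barrier} gives $u^\ep(x_0,t_0)-a^\ep_-(t_0)\to0$ in probability. We conclude by bounded convergence. \qed

\subsection{Proof of Corollary \ref{cor}}

Part (a) follows from Theorem \ref{th:path}(iii), once we have an example with $c''(0)\ne0$. Let $P(u)=(1-u^2)(1+ku)$ with $k$ small, and let $f=-PP'$ near $[-1,1]$. Then $U_0'=P(U_0)$.

Multiplying the wave equation by $m_z$ gives $c=-N/S$, where $N(s)=\int_{m(-\infty)}^{m(\infty)}(f+s)$ and $S(s)=\int m_z^2$. We have $N(0)=0$, $N'(0)=2$, $S(0)=4/3$, $c_0=3/2$, and
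\[
N''(0)=\frac1{f'(-1)}-\frac1{f'(1)}=-k+\mathcal O(k^2).
\]
The function $\phi=\partial_sm(\cdot;0)$ satisfies $(U_0'\phi'-U_0''\phi)'=U_0'(c_0U_0'-1)$. Hence
\[
S'(0)=\int_\R(U_0'\phi'-U_0''\phi)\,dz=\int_{-1}^1\frac1{P(u)}\int_{-1}^u(c_0P-1)\,du'\,du=-\frac{5k}6+\mathcal O(k^2).
\]
So $c''(0)=-N''/S+2N'S'/S^2=-9k/8+\mathcal O(k^2)$, which is nonzero for small $k\ne0$.

For $f(u)=u-u^3$, the speed $c(s)$ is $3/\sqrt2$ times the middle zero of $f+s$. Thus $c(s)=-c_0(s+s^3)+\mathcal O(s^5)$ with $c_0=3/\sqrt2$. For (MN1), Theorem \ref{th:path}(iii) gives
\[
\vartheta_\ep=\big(c_0\E\xi(0)^3+o(1)\big)\ep^2\delta^{-3/2},
\]
which proves (b). Parts (c) and (d) follow from Theorems \ref{th:path}(iii) and \ref{th:destroy}, since $b_*^2=4/27$. \qed

\section{The profile of the layers}

We follow the blow-up method of \cite{AM,AAKM}. The Liouville theorem of Berestycki and Hamel \cite{BH} used there has to be extended to time-dependent forces, and we do this by their sliding method. The bounds of Proposition \ref{p:front} and uniqueness show that if $b_j\to b$ weakly-$*$ in $\mathcal B$, then the fronts converge locally uniformly.

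\begin{lemma}\label{l:liou}
Let $b\in\mathcal B$, with front $v$. Let $w$ solve $w_\tau=\Delta w+f(w)+b$ in $\R^n\times(-\infty,0]$, and suppose that $v(z_n-K,\tau)\le w(z,\tau)\le v(z_n+K,\tau)$. Then $w(z,0)=v(z_n+k,0)$ for some $|k|\le K$.
\end{lemma}

\begin{proof}
Fix $y'\in\R^{n-1}$ and put $w^s(z,\tau)=w(z'+y',z_n+s,\tau)$. Then $w^s\ge w$ for $s\ge2K$. Let $s^*\ge0$ be the least number such that $w^s\ge w$ for all $s\ge s^*$, and suppose that $s^*>0$. Choose $L$ such that $w$ and all $w^s$, $0\le s\le2K$, take values in $I^1_\pm$ where $\pm(z_n-X(\tau))\ge L$.

Suppose that $w^{s^*}-w$ has infimum $0$ in the strip $|z_n-X(\tau)|\le L$. Translate along a minimizing sequence and pass to the limit. We obtain new $b,v,w$ satisfying the hypotheses, for which $w^{s^*}-w\ge0$ vanishes at a point at time $0$. The strong maximum principle gives $w^{s^*}\equiv w$. So $w(\cdot,0)$ is periodic in the direction $(y',s^*)$, which contradicts $y_-<y_+$.

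The infimum is therefore positive. As $\nabla w$ is bounded, $w^s\ge w$ in the strip for $s$ slightly below $s^*$. Outside the strip, $w^s-w$ solves a linear equation whose zero order coefficient is at most $-\mu$. So $w^s-w\ge-Ce^{-\mu(\tau-\tau_0)}$ there for every $\tau_0<\tau$, that is, $w^s\ge w$. This contradicts the choice of $s^*$.

Hence $s^*=0$ for every $y'$, and $w$ does not depend on $z'$. Lemma \ref{l:squeeze} with $\tilde b=b$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}]
Take sequences $\ep_j\to0$, $t_j\in[t^{\ep_j}+L_{\ep_j}\ep_j^2,T]$ and $p_j\in\gamma^{\ep_j}_{t_j}$. Let $\mathcal R_j$ be a rotation mapping the last basis vector to the outer normal at $p_j$. Put
\[
w_j(z,\tau)=u^{\ep_j}(p_j+\ep_j\mathcal R_jz,\ t_j+\ep_j^2\tau),\qquad\tau\le0 .
\]
Let $v_j$ and $X_j$ be the front and the position associated with $b(t_j/\ep_j^2+\cdot)$. By $r$-regularity, in these variables $d^{\ep_j}/\ep_j=z_n-X_j(\tau)+o(1)$ locally uniformly. So \eqref{sandwich} becomes
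\[
v_j(z_n-C,\tau)-o(1)\le w_j(z,\tau)\le v_j(z_n+C,\tau)+o(1).
\]
By parabolic estimates and Lemma \ref{l:liou}, along a subsequence and for some $|k|\le C$,
\begin{equation}\label{blow}
w_j(z,0)-\Phi(z_n+k,\,t_j/\ep_j^2)\to0\quad\text{in }C^1_{loc}(\R^n).
\end{equation}

By \eqref{sandwich}, the set $\{u^\ep=a\}$ lies in $\{|d^\ep|\le C'\ep\}$, and $u^\ep-a$ has the sign of $d^\ep$ outside this tube. Since the sequences were arbitrary, \eqref{blow} and \eqref{steep} show that the normal derivative of $u^\ep$ is positive in the tube for small $\ep$. This proves the graph property, and $|\overline d{}^\ep-d^\ep|\le C'\ep$.

Suppose that the convergence fails along points $(x_j,t_j)$. By \eqref{sandwich} and \eqref{decay}, we must have $d^{\ep_j}(x_j,t_j)=\mathcal O(\ep_j)$. Let $p_j$ be the projection of $x_j$ onto $\gamma^{\ep_j}_{t_j}$. By \eqref{blow}, the rescaled level sets converge locally to the hyperplane $z_n=-k$. Hence $\overline d{}^{\ep_j}/\ep_j=z_n+k+o(1)$ locally, and \eqref{blow} yields a contradiction.
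\end{proof}

\section{Destruction of the layers}

This section proves Theorem \ref{th:destroy}. Let $B(\tau)=\int_0^\tau\ep\xi^\ep(\ep^2\sigma)\,d\sigma$. Let $Y^\pm$ solve $dY=f(Y)\,d\tau+dB$ with $Y^\pm(0)=\pm R$, where $R$ is large. These solutions depend continuously on the path $B$, and $Y^-\le u^\ep(\cdot,\ep^2\tau)\le Y^+$. It suffices to show that the gap $g=Y^+-Y^-$ tends to $0$ in probability, uniformly for $\tau\ge S_\ep:=t_0/\ep^2$.

Put $L_f=\sup f'$, so that $g'\le L_fg$. Since $f$ is cubic-like, $g$ is bounded by a deterministic constant. There are also $R',\mu'>0$ such that $g'\le-\mu'g$ whenever $|Y^-|\ge R'$.

The variables $Y^\pm(\tau)$ are tight, uniformly in $\tau$ and small $\ep$. Indeed, let $B_0(\tau)=B(\tau)-\ep h_\ep\tau$. For large $R$ we have $\pm(f(y)+\ep h_\ep)\le-1$ when $\pm y\ge R$, so
\[
|Y^\pm(\tau)|\le R+\sup_{0\le\sigma\le\tau}\big(|B_0(\tau)-B_0(\sigma)|-(\tau-\sigma)\big).
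\]
Lemma \ref{l:mom} gives $\E|B_0(\tau)-B_0(\sigma)|^4\le C|\tau-\sigma|^2$ for every $\ell$. By Kolmogorov's maximal estimate, the supremum exceeds $x$ with probability at most $C\sum_{j\ge0}4^j(x+2^j-1)^{-4}$. This tends to $0$ as $x\to\infty$.

We first treat (MN2). There $B_0$ has the increments of $\widetilde W*\rho_\ell$, where $\widetilde W(\tau)=\ep^{-1}W(\ep^2\tau)$ is a Brownian motion.

\subsection{The two solutions come close}

We claim that for every $\eta>0$, with probability tending to $1$,
\begin{equation}\label{close}
g(\sigma)\le\eta e^{-2L_f\ell}\quad\text{for some }\sigma\le S_\ep/2 .
\end{equation}
Passing to subsequences, we may assume that $\ell\to\ell_\infty\in[0,\infty]$.

\smallskip\noindent\emph{Case $\ell_\infty<\infty$.}
By continuity in $B$, it is enough to show that $\inf_\tau g=0$ almost surely for the noise $\widetilde W*\rho_{\ell_\infty}$. Choose $M$ with $f+M\ge1$ on $(-\infty,R'+2]$. For any $L$, there is almost surely an interval $[\sigma,\sigma+L]$ on which
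\[
\Xi(\tau):=B(\tau)-B(\sigma)-M(\tau-\sigma)
\]
satisfies $|\Xi|\le1$. Indeed, this has positive probability for one interval, and distant intervals are independent. On such an interval $(Y^--\Xi)'=f(Y^-)+M\ge1$ whenever $Y^--\Xi\le R'+1$. So $Y^-$ spends a time at most $2R'+2$ in $[-R',R']$. It follows that $g(\sigma+L)\le Ce^{-\mu'L}$.

\smallskip\noindent\emph{Case $\ell_\infty=\infty$.}
By symmetry, assume that $b_*=-\min_{[a_-,a]}f$. Then $f+b_*\ge0$ on $(-\infty,a_+]$. By hypothesis there are $b_*<b_1<b_2$ with
\[
\limsup\frac{\ell\,b_2^2}{2\|\rho\|_2^2\,|\ln\ep|}<2 .
\]
Fix $\eta'>0$ with $\eta'<b_*$ and $3\eta'<b_1-b_*$, and let $K$ be large. Write $\xi(s)=\xi(0)\mathsf r(s)+\xi^\perp(s)$, where $\mathsf r=\rho*\rho/\|\rho\|_2^2\ge0$ and $\xi^\perp$ is independent of $\xi(0)$. The event
\[
\Big\{\xi(0)\ge b_1\sqrt\ell,\quad \sup_{[0,K]}|\xi^\perp|\le\tfrac12\eta'\sqrt\ell\Big\}
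\]
has probability at least $c\,\ell^{-1/2}\exp(-\ell b_1^2/(2\|\rho\|_2^2))$. On this event, for a fixed $s_0\in(0,1)$,
\[
B'\ge b_*+\eta'\ \text{ on }[0,s_0\ell],\qquad B'\ge-\eta'\ \text{ on }[0,K\ell].
\]

Consider $N=\lceil\exp(\ell b_2^2/(2\|\rho\|_2^2))\rceil$ translates of this event, spaced by $(K+2)\ell$ in $\tau$. They are independent, so one of them occurs with probability tending to $1$. They fit in a time interval of length $N(K+2)\ell=o(\ep^{-2})$. By \eqref{rice}, with probability tending to $1$ we have $|B'|\le2b_2$ on this whole interval, and hence $|Y^\pm|\le C$ there.

During a successful trial, $Y^-$ rises to $a_+$ within a time $C/\eta'\le s_0\ell$. Until the trial ends it then stays above the largest zero of $f-\eta'$. In that region $f'\le-\mu''$, with $\mu''>0$ independent of $K$. So $g\le Ce^{-\mu''(K-1)\ell}$ at the end of the trial. For large $K$ this proves \eqref{close}.

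\subsection{They are unlikely to separate again}

Let $\sigma$ be the first time at which $g\le\eta e^{-2L_f\ell}$, capped at $S_\ep/2$. Then $\sigma+\ell$ is a stopping time for $\widetilde W$. So
\[
\mathsf N=\widetilde W(\sigma+\ell+1)-\widetilde W(\sigma+\ell)
\]
is a standard normal variable. It is independent of the path up to time $\sigma+\ell$, of the bridge on $[\sigma+\ell,\sigma+\ell+1]$, and of the later increments.

Condition on these, and write $Y^\pm(\tau)=F^\pm(\mathsf N)$ for a given $\tau\ge S_\ep$. Increasing $\mathsf N$ by $x$ adds $xk$ to the force. Here $k\ge0$ has integral $1$ and is supported in $[\sigma,\sigma+2\ell+1]$, an interval that ends before $S_\ep$. In particular $F^\pm$ are nondecreasing.

Take $x=\eta e^{L_f}$, and let $e$ be the difference between $Y^+$ and the version of $Y^-$ with the increased force. While $e>0$ we have $e'\le L_fe-xk$. On the event \eqref{close}, $e(\sigma)\le xe^{-L_f(2\ell+1)}$. So $e\le0$ by the time $\sigma+2\ell+1$, and from then on. Thus
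\[
F^-\le F^+\le F^-(\cdot+x).
\]
The density of $\mathsf N$ is at most $1$. Hence, on this event, the conditional expectation of $\arctan Y^+(\tau)-\arctan Y^-(\tau)$ is at most
\[
\int_\R\big(\arctan F^-(s+x)-\arctan F^-(s)\big)\,ds\le\pi\eta e^{L_f}.
\]
Since $\eta$ is arbitrary and $Y^\pm(\tau)$ are tight, the theorem follows for (MN2).

\subsection{The case (MN1)}

Here $\ell\to0$, so $B\to\alpha_0W$ in law by the invariance principle. By tightness, $|Y^\pm(\tau-S)|\le R''$ outside an event of small probability, where $R''$ does not depend on $\tau$, $S$ or $\ep$. In that case $g(\tau)$ is at most the gap between the solutions started from $\pm R''$ at time $\tau-S$.

The law of this gap does not depend on $\tau$. As $\ep\to0$, it converges to the law of the gap at time $S$ for the noise $\alpha_0W$. The two previous subsections, with $\ell=0$, apply to white noise of any positive intensity. They show that this last gap tends to $0$ in probability as $S\to\infty$. This completes the proof of Theorem \ref{th:destroy}. \qed

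\end{document}
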